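\documentclass{article}

\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[ruled,linesnumbered,noline,noend]{algorithm2e}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Optimal Distributed 5-Coloring of Planar Graphs\\ with a Rare Fifth Color}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{titlepage}
\maketitle
\thispagestyle{empty}

\begin{abstract}
In the LOCAL model, planar graphs can be colored with five colors in $O(\log n)$ rounds, while four colors take $\Omega(n)$ rounds. We determine how the complexity changes between these two extremes. For every $1/n\le\eps\le1$ we give an algorithm that always outputs a proper $5$-coloring within $O(\eps^{-1}\log(2\eps n))$ rounds and gives each vertex the fifth color with probability at most $\eps$. In particular, in optimal logarithmic time the fifth color can be made rarer than any fixed constant. The algorithm $4$-colors large clusters independently and joins them through a gap of constant width, in which it repeatedly finds small removable sets.

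We also prove that $\Omega(\eps^{-1}\log(2\eps n))$ rounds are necessary, so the running time is optimal for every $\eps$ in this range.
\end{abstract}
\end{titlepage}

\section{Introduction}

A proper $k$-coloring of a graph gives each vertex a color from $[k]=\{1,\dots,k\}$ so that the ends of every edge differ. We consider this problem in the LOCAL model. The network is a connected graph $G$ on $n$ vertices, each of which knows $n$ and has a unique $O(\log n)$-bit identifier. In one round every vertex may exchange arbitrarily long messages with its neighbors and perform any computation. The running time is the number of rounds.

Every planar graph is $4$-colorable \cite{AH}, but fast distributed algorithms need more colors. The method of Goldberg, Plotkin and Shannon \cite{GPS} uses seven colors in $O(\log n)$ rounds, and by Linial's lower bound \cite{Linial} no constant number of colors can be achieved faster. Aboulker, Bonamy, Bousquet and Esperet \cite{ABBE} obtained six colors in $O(\log^3n)$ rounds, and Chechik and Mukhtar \cite{CM} obtained six colors in $O(\log n)$ rounds. Both papers show that four colors require $\Omega(n)$ rounds. Postle \cite{Postle} then obtained five colors in $O(\log n)$ rounds, even from lists, and Moore, Postle and Turner \cite{MPT} extended this to graphs with no $K_5$ minor.

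Thus a fast algorithm needs a fifth color, although the graph does not. These results leave open how much of that color is needed. The algorithm of \cite{Postle} gives no bound on it, and renaming the colors only guarantees a fraction of $1/5$. In this paper we show that the fifth color can be made arbitrarily rare, and we determine the cost up to a constant factor.

\begin{theorem}\label{thm:main}
For every $1/n\le\eps\le1$ there is a randomized LOCAL algorithm that, on every planar graph with $n$ vertices, always stops within $O(\eps^{-1}\log(2\eps n))$ rounds, always outputs a proper $5$-coloring, and gives each vertex color $5$ with probability at most $\eps$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $1/n\le\eps\le1$. Suppose that on every planar graph with $n$ vertices, an algorithm outputs a $5$-coloring that is proper with probability at least $1-1/n$, and gives each vertex color $5$ with probability at most $\eps$. Then it takes $\Omega(\eps^{-1}\log(2\eps n))$ rounds.
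\end{theorem}

The hidden constants are absolute. The complexity is $\Theta(\log n)$ for constant $\eps$ and $\Theta(n)$ for $\eps=1/n$, so the known bounds for five and for four colors are the two ends of one tradeoff. In Theorem~\ref{thm:main} neither correctness nor running time depends on the random choices. Fixing them arbitrarily, with $\eps=1$, gives a deterministic $O(\log n)$-round $5$-coloring. The rarity of the fifth color also has deterministic forms.

\begin{corollary}\label{cor:det}
For planar graphs and $1/n\le\eps\le1$, the following can be computed deterministically.
\begin{enumerate}
\item In $O(\eps^{-1}\log(2\eps n))$ rounds, a nonempty finite sequence of proper $5$-colorings such that every vertex has color $5$ in at most an $\eps$ fraction of them.
\item In $\eps^{-1}\log^{O(1)}n$ rounds, given nonnegative vertex weights, a proper $5$-coloring in which color $5$ carries at most an $\eps$ fraction of the weight.
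\end{enumerate}
\end{corollary}

We do not determine the exact complexity of the weaker problem in which only the expected \emph{number} of vertices of color $5$ must be at most $\eps n$. For that problem our upper bound is within a logarithmic factor of the lower bound $\Omega(1/\eps)$ in Section~\ref{sec:count}.

The algorithm covers most of the graph by clusters, colors each cluster with four colors, and colors the boundary of each cluster essentially with two. It remains to color the gap between the clusters. A gap of width $w$ costs a factor $w$ in the running time, so the gap must have constant width, although its precolored boundary is arbitrarily long. Such a gap can contain long rigid strips of triangles, and so we must control the shape of the clusters. We do this by a merging process that is analyzed with an exponential potential. We then prove that the gap can be taken apart in $O(\log n)$ steps.

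Several ingredients come from earlier work. Removing small structures and coloring them in reverse order is the scheme of \cite{CM,ABBE}, and combining it with planar separators and the hyperbolicity theory of Postle and Thomas \cite{PThyp} is due to Postle \cite{Postle}. The clustering starts from the exponential shifts of Miller, Peng and Xu \cite{MPX}, truncated as in \cite{Filtser}. Using a contraction and a spare color to $2$-color a separator is a classical device for graphs on surfaces; see \cite{AS}. Postle and Thomas \cite{PTfaces} proved that colorings exist when far-apart faces have lists of size three, and Postle's thesis \cite{Thesis} studies discs with a precolored boundary path, the setting of our Lemma~\ref{lem:disc}. In the distributed setting, independently colored clusters give fractional colorings of value $(1+\eps)\chi$ (Balliu, Kuhn and Olivetti \cite{BKO}), and were joined at the cost of $\chi-1$ additional colors by Coiteux-Roy et al.\ \cite{Quantum}. Our lower bound combines the gadget of \cite{CM} with graphs of large girth, which are used in the same way in \cite{Linial,BKO}.

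\section{Preliminaries}

For a set $S$ of vertices, $N(S)$ is the set of vertices outside $S$ with a neighbor in $S$, and $N[S]=S\cup N(S)$. We write $d(\cdot,\cdot)$ for distance in $G$ and $B_r(S)$ for the set of vertices within distance $r$ of $S$. A set is connected if it induces a connected subgraph. For a graph $H$ we write $|H|=|V(H)|$.

Besides the Four Color Theorem \cite{AH}, we use the following three results.

\begin{theorem}[Thomassen \cite{Thomassen}; Postle and Thomas \cite{PTtwo}]\label{thm:lists}
Let $J$ be a plane graph whose vertices on the outer face have lists of size at least $3$ and whose other vertices have lists of size at least $5$. Then $J$ has a proper coloring from its lists. This remains true with any one of the following exceptions:
\begin{enumerate}
\item[(a)] one vertex of the outer face, or both ends of one edge of the outer face, are properly precolored;
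\item[(b)] two vertices of the outer face have lists of size $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Postle and Thomas \cite{PThyp}; see {\cite[Section 2]{MPT}} for this form]\label{thm:hyp}
There is an integer $c_1\ge1$ such that if $J$ is planar, $X\subseteq V(J)$ and $|J|>c_1|X|$, then there is a nonempty $D\subseteq V(J)\setminus X$ for which $J[D]$ is colorable from any lists in which each $v\in D$ has at least $5-|N(v)\setminus D|$ colors.
\end{theorem}

\begin{theorem}[Lipton and Tarjan \cite{LT}; see {\cite[Section 4]{Postle}} for this form]\label{thm:sep}
For every $\gamma>0$ there is $s$ such that every planar graph $H$ has a set $X$ of at most $\gamma|H|$ vertices for which each component of $H-X$ has at most $s$ vertices, all of degree at most $s$ in $H$.
\end{theorem}

We fix the constants
\[
\alpha=324c_1+2,\qquad \beta=2640c_1\alpha+1,\qquad m=4\alpha+4\beta .
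\]

Section~\ref{sec:removable} defines removable sets and finds them next to a long $2$-colored boundary. Section~\ref{sec:clusters} constructs and colors the clusters. Section~\ref{sec:five} colors the gap and proves Theorem~\ref{thm:main} and Corollary~\ref{cor:det}. The lower bounds are in Section~\ref{sec:lower}.

\section{Removable Sets}\label{sec:removable}

\begin{definition}[Removable Set]
Let $H$ be a graph whose vertices have lists contained in $[5]$. A nonempty set $D\subseteq V(H)$ is \emph{removable} if every map $N(D)\to[5]$, proper or not, extends to $D$ by colors from the lists so that no edge with an end in $D$ is monochromatic.
\end{definition}

Every component of a removable set is removable. A set stays removable when edges or outside vertices are deleted, and when lists are enlarged.

A vertex next to a boundary colored $4$ and $5$ can still use $1$, $2$ and $3$. The next lemma says that a long stretch of such vertices, cut off by a short path, yields a removable set or a fan.

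\begin{lemma}\label{lem:disc}
Let $J$ be a plane graph whose outer cycle is the union of two paths $P$ and $Q$ with the same ends. Give the internal vertices of $P$ the list $\{1,2,3\}$ and the vertices off the outer cycle the list $[5]$. If $|P|>81|Q|$, then $J$ has a removable set disjoint from $Q$, or there are four consecutive internal vertices of $P$ that have degree $3$ and a common neighbor outside $P$.
\end{lemma}

\begin{proof}
We may add edges so that every inner face is a triangle. Indeed, if one of the four vertices of degree $3$ uses an added edge, then it has degree at most $2$ in the original graph and is removable there. Assume that neither outcome holds.

Call the colors $1,2,3$ \emph{low} and the colors $4,5$ \emph{high}, and apply the same words to colored vertices. Write $P=p_0\dots p_r$. An \emph{arch} is a path $p_ia_1\dots a_\ell p_j$, other than an edge of $P$, with $i<j$ and $a_1,\dots,a_\ell\notin V(P)$. Its \emph{order} is $\ell$ and its \emph{span} is $j-i$. Its \emph{interior} consists of $p_{i+1},\dots,p_{j-1}$ and the vertices inside the cycle formed by the arch and $p_i\dots p_j$. An interior is disjoint from $Q$, so it is not removable. We bound the span of an arch in terms of its order.

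\begin{claim}\label{cl:zero}
There is no arch of order $0$, and no triangle has a vertex inside it.
\end{claim}

\begin{proof}
The interior of an arch of order $0$ is removable by Theorem~\ref{thm:lists}(a); if its two ends are given the same color, contract the edge between them first. For a triangle, delete one of its vertices, remove its color from the lists of its neighbors, and argue in the same way.
\end{proof}

We will use the following operation. Suppose that an arch is colored, its interior is uncolored, and no arch with the same ends has smaller order. Let $v\notin V(P)$ be an interior vertex with at least three neighbors on the arch. By minimality of the order, it has exactly three and they are consecutive. We replace the middle one by $v$ and give $v$ a color different from theirs. At least two colors are available, and we say that $v$ has been \emph{created}. By Claim~\ref{cl:zero} the interior loses only $v$. To \emph{close} the arch is to repeat this step as long as possible. Which vertices are created does not depend on the colors chosen for them. After closing, every interior vertex outside $P$ has at least three available colors, and every vertex with fewer than five lies on the outer face of the graph induced by the interior.

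\begin{claim}\label{cl:one}
If $p_iqp_j$ is an arch, then $q$ is adjacent to all of $p_i,\dots,p_j$. Consequently $p_{i+1},\dots,p_{j-1}$ have degree $3$, and $j-i\le4$.
\end{claim}

\begin{proof}
The second sentence follows from the first, Claim~\ref{cl:zero} and our assumption. Take a counterexample to the first with smallest span. Then the span is at least $2$, and $q$ has no neighbor among $p_{i+1},\dots,p_{j-1}$. We show that the interior is removable. Color the arch arbitrarily and close it, obtaining $p_iq'p_j$.

If $q'$ has no neighbor among $p_{i+1},\dots,p_{j-1}$, then of these vertices only $p_{i+1}$ and $p_{j-1}$ lose a color. Theorem~\ref{thm:lists}(b), or (a) if these two coincide, completes the coloring.

Otherwise $q'\ne q$. By minimality $q'$ is adjacent to all of $p_{i+1},\dots,p_{j-1}$, and these are the only uncolored vertices. If an end of the arch is high, color them greedily in order toward that end. If both ends are low, we can choose a high color for $q'$ and color them greedily in either direction. In both cases each vertex sees at most two low colors when its turn comes.
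\end{proof}

\begin{claim}\label{cl:many}
An arch of order $\ell\ge2$ has span at most $g(\ell)=40(2\ell-3)$.
\end{claim}

\begin{proof}
Take a counterexample with $\ell$ minimum. Call an arch of order $\ell$ \emph{wide} if its span exceeds $g(\ell)-24$. No arch of smaller order has the same ends as a wide arch. Moreover, in a wide arch no vertex $a_h$ with $1<h<\ell$ has a neighbor on $P$ in the interior. Such an edge would split it into arches of orders $h$ and $\ell-h+1$, of total span at most $g(h)+g(\ell-h+1)=g(\ell)-40$.

Color the counterexample arbitrarily. We extend the coloring to its interior, which is a contradiction. We always denote the current arch by $p_ia_1\dots a_\ell p_j$.

To \emph{trim} the left end, let $p_h$ be the last neighbor of $a_1$ among $p_i,\dots,p_j$, color $p_{i+1},\dots,p_h$ greedily from their lists, and replace the end $p_i$ by $p_h$. By Claim~\ref{cl:one} this is possible, the span drops by at most $4$, and no other vertex leaves the interior. Trimming the right end is symmetric. A \emph{pass} trims each end that is low and then closes the arch. A low end stays low, and a high end never moves. At the end of a pass, call $a_1$ a \emph{target} if it was created in that pass and $p_i$ is low. Define this symmetrically for $a_\ell$.

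Perform two passes. If $\ell=2$ and the second pass has two targets, perform a third. From now on, targets are those of the last pass. All arches that occur are wide. We show that the colors of the created vertices can be chosen so that every target is high.

Give a target a high color whenever one is available, and give any other created vertex a low color whenever one is available. A vertex created next to a high vertex always has a low color available, since it has two available colors and at most one of them is high. Hence:
\begin{itemize}
\item[($*$)] if a vertex that is not a target is created next to a high internal vertex of the arch, then it becomes low.
\end{itemize}
Suppose that $a_1$ is a target. When it was created, its neighbors on the arch were the low end $p_i$, the vertex $y$ that it replaced, and the next internal vertex $z$. At least one of $y,z$ is a created vertex. Otherwise the left end has not moved since the first trimming, and $a_1$ would have been created in the first pass. If $z$ is not a target, then ($*$), applied to the later of $y$ and $z$, shows that they are not both high. So $a_1$ becomes high. The same argument applies to $a_\ell$.

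It remains to treat the case that $z$ is a target. Then $\ell=2$, there were three passes, and by symmetry $z=a_2$ was created before $a_1$. The argument above makes $a_2$ high, so it suffices to make $y$ low. The second pass replaced both internal vertices, so $y$ was created in the second or third pass. If the first pass had created no vertex, neither would the second. Thus some vertex $y'$ was created immediately before $y$, and $y'$ is adjacent to $y$ because $\ell=2$.

If $y'=a_2$, then ($*$) makes $y$ low. Otherwise we change the rule for $y'$ alone. If the other internal vertex of the arch is low when $y'$ is created, we give $y'$ a high color. This is possible because both ends are low, so only the vertex replaced by $y'$ can be a high neighbor. Property ($*$) is unaffected. Now one of the two internal vertices is high when $y$ is created, so $y$ becomes low. Thus every target is high.

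Consider the left end of the final arch. If $p_i$ is low, then either $a_1$ is high, or $a_1$ was present at the last trimming and has no neighbor on $P$ in the interior. So $p_{i+1}$ is the only vertex of $P$ that loses a color at this end, and it loses one. If $p_i$ is high and $a_1$ has a neighbor on $P$ in the interior, let $p_h$ be the last one and set $p_{i+1},\dots,p_{h-1}$ aside. Then only $p_h$ can lose a color at this end, and it loses at most one. Do the same at the right end. The span exceeds $16$, so the two ends affect different vertices of $P$. Theorem~\ref{thm:lists}(b) colors all remaining vertices that were not set aside. Those set aside have degree $3$ by Claim~\ref{cl:one}, and we color them greedily toward their high end.
\end{proof}

The path $Q$ is an arch of span $r$. The three claims give $r\le80|Q|$, so $|P|\le81|Q|$.
\end{proof}

\section{Finding the clusters}\label{sec:clusters}

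\begin{definition}[Layout]
A \emph{layout} of $G$ consists of connected sets, called \emph{clusters}, whose closed neighborhoods are pairwise disjoint; a partition of $N(K)$ into \emph{rims} for each cluster $K$; and a connected set $A_L$, the \emph{anchor}, for each rim $L$. We require that:
\begin{enumerate}
\item if $L$ is a rim of $K$, then $d(v,A_L)=\alpha$ for all $v\in L$, and $d(K,A_L)>\alpha$;
\item any two rims are at distance more than $2\beta$;
\item the anchors of two rims of the same cluster are at distance more than $2\alpha$.
\end{enumerate}
\end{definition}

An anchor may meet other clusters and their anchors. Its role is to give every vertex of a rim a short path to one connected set outside the cluster.

Let $R$ be an integer with $17m\le R\le n$, and put $\Delta=R\ln(1+8n^2/R^2)$.

\medskip
\begin{algorithm}[H]\small
\caption{construct a layout}\label{alg:layout}
Every vertex picks a uniformly random rank in $[0,1]$. A vertex is a \emph{center} if it has the largest rank in $B_R(v)$ for some $v$.\\
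Every center $u$ picks $\delta_u\in[0,\Delta]$ with density proportional to $e^{-x/R}$. Put $f_u(v)=\delta_u-d(u,v)$.\\
\For{\upshape every center $u$ in parallel}{
Let $U_u$ be the set of vertices $v$ with $f_u(v)>f_w(v)+m$ for all centers $w\ne u$.\\
For each $v\in N(U_u)$, choose a center $w\ne u$ maximizing $f_w(v)$ and a shortest path from $v$ to $w$. For each chosen $w$, let $F_w$ be the union of the paths chosen to $w$.\\
Start with the family of the sets $F_w$. While two members are at distance at most $m/2$, replace them by their union together with a shortest path between them. Let $\mathcal A_u$ be the final family.\label{line:merge}\\
Let $K_u$ be the component containing $u$ of the subgraph induced by $U_u\setminus\bigcup_{A\in\mathcal A_u}B_\alpha(A)$, if there is one.
}
\end{algorithm}
\medskip

\begin{lemma}\label{lem:layout}
Algorithm~\ref{alg:layout} always takes $O(R+\Delta+\log n)$ rounds, and the sets $K_u$ are always the clusters of a layout.
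\end{lemma}

\begin{proof}
Every vertex $v$ has a center within distance $R$, so $\max_wf_w(v)\ge-R$. Hence every center whose value at $v$ is within $m$ of the maximum lies within distance $R+\Delta+m$ of $v$. This applies to the center chosen for $v\in N(U_u)$. So $U_u$ and the sets $F_w$ are determined within distance $O(R+\Delta)$ of $u$.

During line~\ref{line:merge}, every member $A$ of the family and every $x\in A$ satisfy
\begin{equation}\label{eq:pot}
\sum_{w:\ F_w\text{ was merged into }A}4^{-d(x,F_w)/m}\ \ge\ 1,
\end{equation}
where each $F_w$ counts as merged into itself. This is clear at the start. A vertex on a new path is within distance $m/2$ of each of the two merged members, so each of them contributes at least $1/2$ to its sum. By (\ref{eq:pot}), all members stay within distance $m\log_4n$ of the sets $F_w$. This gives the running time.

The members of $\mathcal A_u$ are connected, cover $N(U_u)$, and are pairwise at distance more than $m/2=2\alpha+2\beta$. Thus $N[K_u]\subseteq U_u$, and every vertex of $N(K_u)$ is at distance exactly $\alpha$ from a unique member. This defines the rims and their anchors, and two rims of $K_u$ are at distance more than $2\beta$. Finally, $f_u-f_w$ exceeds $m$ on $U_u$, is less than $-m$ on $U_w$, and changes by at most $2$ along an edge. So $d(U_u,U_w)>m>2\beta$.
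\end{proof}

\begin{lemma}\label{lem:prob}
Every vertex lies outside all clusters with probability at most $16m/R$.
\end{lemma}

\begin{proof}
For a center $u$ put
\[
\Phi_u(x)=\sum_{w\ne u}2^{(f_w(x)-f_u(x))/m}.
\]
We first show that $\Phi_u(v)<1/4$ implies $v\in K_u$. The difference $f_w-f_u$ does not decrease along a shortest path toward $w$. It is therefore at least $-m$ on $F_w$, and at least $-m-2d(x,F_w)$ at any vertex $x$. By (\ref{eq:pot}), $\Phi_u\ge1/2$ on every $A\in\mathcal A_u$, and so $\Phi_u\ge1/4$ on $B_\alpha(A)$. Also $\Phi_u\ge1/2$ outside $U_u$. Since $\Phi_u$ does not increase along a shortest path from $v$ to $u$, the whole path lies in $K_u$.

Next we bound the number $\nu$ of centers. Let $Z$ be a maximal set of vertices at pairwise distance more than $R/2$. Their balls of radius $R/4$ are disjoint and $G$ is connected, so $|Z|\le4n/R$. Every ball $B_R(v)$ contains a ball $B_{R/2}(z)$ with $z\in Z$, which has at least $R/2$ vertices. The rank of a given vertex is at least all ranks in such a ball with probability at most $2/R$. Hence $\E\nu\le8n^2/R^2$.

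Fix $v$ and condition on the set of centers. The \emph{winner} is the center $u$ maximizing $f_u(v)$, which is almost surely unique. The density $p$ of the shifts satisfies
\[
R\,p(t)=\Pr[\delta\ge t]+\eta\quad(0\le t\le\Delta),\qquad\text{where }\eta=\frac1{e^{\Delta/R}-1}=\frac{R^2}{8n^2}.
\]
Fix a center $w$ and condition on all other shifts. Then $w$ wins if $\delta_w$ exceeds some threshold $\tau$. If it does not win, it contributes $2^{-(\tau-\delta_w)/m}$ to $\Phi_u(v)$, where $u$ is the winner. For $\tau\le0$ its expected contribution is zero. Otherwise, with $t=\min(\tau,\Delta)$, it is at most
\[
\int_0^t2^{-(t-x)/m}\,e^{(t-x)/R}\,p(t)\,dx\ \le\ \frac{p(t)}{\ln2/m-1/R}\ \le\ 2m\,p(t)\ =\ \frac{2m}R\bigl(\Pr[w\text{ wins}]+\eta\bigr).
\]
Summing over $w$ and removing the conditioning gives $\E\,\Phi_u(v)\le\frac{2m}R(1+\eta\,\E\nu)\le4m/R$. Markov's inequality completes the proof.
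\end{proof}

Each cluster colors itself and its rims as follows.

\begin{lemma}\label{lem:cluster}
Let $K$ be a cluster in a layout of a planar graph $G$. Then $G[N[K]]$ has a proper $5$-coloring in which no vertex of $K$ has color $5$, and for every rim $L$ of $K$ there are a vertex $x_L\in L$ and a color $c_L\in[4]$ such that $L\setminus\{x_L\}$ uses only $c_L$ and $5$, while $x_L$ uses neither.
\end{lemma}

\begin{proof}
Every vertex of a rim $L$ has a neighbor in each of the disjoint connected sets $K$ and $B_{\alpha-1}(A_L)$. A vertex of degree three or more in $G[L]$ would give a $K_{3,3}$ minor, and two disjoint cycles in $G[L]$ would give a $K_5$ minor. So for some $x_L$, the graph $G[L]-x_L$ is a union of paths. Partition its vertices into independent sets $C_L$ and $C'_L$.

For every rim $L$ of $K$, delete $C'_L$ and contract $C_L\cup B_{\alpha-1}(A_L)$ to one vertex. The contracted sets are connected and pairwise disjoint, so the result is planar. Take a proper $4$-coloring of it, and let $c_L$ be the color of the vertex obtained for $L$, which is adjacent to $x_L$. Keep the colors on $K$ and on the vertices $x_L$, color $C_L$ with $c_L$, and color $C'_L$ with $5$.
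\end{proof}

\section{Finding a 5-coloring of planar graphs}\label{sec:five}

Fix a layout of a planar graph $G$, colored as in Lemma~\ref{lem:cluster}. Let $H_0$ be the subgraph induced by the uncolored vertices. The list of a vertex of $H_0$ consists of the colors in $[5]$ that do not appear on its colored neighbors. These neighbors all lie in one rim. A vertex adjacent to a rim $L$ is \emph{tight} if its list is exactly $[5]\setminus\{c_L,5\}$.

The fans in Lemma~\ref{lem:disc} are not removable, so we shorten them. Let $w_0w_1w_2w_3$ be a path of tight vertices, where $w_1$ and $w_2$ have degree $3$, and let all four be adjacent to a vertex $q$ that has no neighbor in a rim. A \emph{shortening at $q$} deletes $w_1,w_2$ and adds the edge $w_0w_3$ if it is absent. The four vertices belong to the same rim and so have the same list. Therefore a proper coloring of the smaller graph extends: give $w_1$ the color of $w_3$, and $w_2$ the color of $w_0$.

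A \emph{residual graph} is a graph obtained from $H_0$ by vertex deletions and shortenings. Lists never change. The vertex $q$ in a shortening is not tight, so its edges are edges of $G$. This gives the following.

\begin{observation}\label{obs:edges}
Every added edge of a residual graph joins two tight vertices that are adjacent to the same rim and have a common neighbor in $G$. The added edges are represented by internally disjoint paths of $G$ whose internal vertices are deleted tight vertices adjacent to that rim. In particular, residual graphs are planar.
\end{observation}

The next lemma is the main step of the analysis.

\begin{lemma}\label{lem:main}
There is a constant $c_2$ such that if $H$ is a residual graph that admits no shortening, and $X\subseteq V(H)$ meets every removable set of $H$, then $|H|\le c_2|X|$.
\end{lemma}

\begin{proof}
We consider only the rims that have a neighbor in $H$. For each such rim $L$, choose a minimal set $L^*\subseteq L$ of vertices of color $5$ such that every vertex of $H$ with a neighbor of color $5$ in $L$ has a neighbor in $L^*$. By minimality, every vertex of $L^*$ has a \emph{private} neighbor in $H$, adjacent to no other vertex of $L^*$.

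\smallskip\noindent\emph{Step 1: reduction to the sets $L^*$.}
Add to $H$ the vertices of $L^*\cup\{x_L\}$ for every $L$. For each cluster $K$ owning one of these rims, add also the vertex obtained by contracting $K$ together with the vertices of color $c_L$ in each of its rims $L$. With the edges from $H$ to the new vertices, this is a minor of $G$. Every vertex of $H$ has at least as many new neighbors as there are colors missing from its list. So a set $D\subseteq V(H)$ as in Theorem~\ref{thm:hyp} is removable in $H$, and that theorem gives
\begin{equation}\label{eq:one}
|H|\le c_1\Bigl(|X|+\sum_L(|L^*|+2)\Bigr).
\end{equation}

\smallskip\noindent\emph{Step 2: two sparse layers.}
Put $Z_L=V(H)\cap B_\beta(L)$. These sets are pairwise disjoint. Choose $j\in\{2,\dots,\beta\}$ so that as few vertices of $Z_L$ as possible are at distance $j$ from $L$. Let $S_L$ consist of these vertices and $X\cap Z_L$, and put $I_L=V(H)\cap B_{j-1}(L)$. Every edge of $H$ leaving $I_L$ ends in $S_L$. Similarly, choose $h\in\{1,\dots,\alpha-2\}$ so that the set $T_L$ of vertices of $Z_L$ at distance $h$ from $A_L$ is smallest. Then
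\begin{equation}\label{eq:two}
\sum_L|S_L|\le|X|+\frac{|H|}{\beta-1},\qquad\sum_L|T_L|\le\frac{|H|}{\alpha-2}.
\end{equation}
Let $K$ be the cluster of $L$. If $S_L$ were empty, then $I_L$ would be a nonempty union of components of $H$ disjoint from $X$. Contracting $K\cup(L\setminus\{x_L\})$ shows that $H[I_L]$ together with $x_L$ has a drawing in which $x_L$ and all neighbors of $L\setminus\{x_L\}$ lie on one face. So $I_L$ would be removable by Theorem~\ref{thm:lists}(a). Hence $S_L\ne\emptyset$.

\smallskip\noindent\emph{Step 3: sectors.}
We show that
\begin{equation}\label{eq:three}
|L^*|+2\le660\alpha|S_L|+81|T_L|.
\end{equation}
We may assume that $|L^*|\ge2$. Form a minor $G_L$ of $G$, drawn on the sphere, as follows. Contract $K$ to a vertex $k$ and $B_{h-1}(A_L)$ to a vertex $o$. For every added edge of $H$ next to $L$, contract the internal vertices of its representing path into one end. The last contractions involve only neighbors of $L$, which are at distance at least $\alpha-1>h$ from $A_L$.

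In $G_L-k-L$, every neighbor of $L$ is at distance at least $\alpha-h$ from $o$, and every vertex of $L$ has a neighbor at exactly this distance. Take a breadth-first search tree from $o$ in this graph, and attach each vertex of $L^*$ to such a neighbor. The tree path from a vertex of $L^*$ to $o$ has at most $\alpha$ further vertices, and only the first of them is adjacent to $L$.

These paths and the edges from $k$ to $L^*$ divide the sphere into regions, each lying between the paths of two cyclically consecutive vertices of $L^*$. For every vertex of $S_L\cup\{x_L\}$, choose a region whose closure contains it, and \emph{select} the two vertices of $L^*$ belonging to that region. The number $\sigma$ of selected vertices satisfies $2\le\sigma\le4|S_L|$. Their paths and their edges to $k$ divide the sphere into $\sigma$ \emph{sectors}. A sector is either a single region, or has no vertex of $S_L\cup\{x_L\}$ in its interior. Every unselected vertex of $L^*$ is in the interior of a sector of the second kind.

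Fix a sector that has a vertex of $L^*$ in its interior. Cut it out to obtain a closed disc, in which a vertex that occurs twice on the boundary is represented by two copies. The boundary consists of $k$, two selected vertices, and a path $Q_0$ with at most $2\alpha$ vertices. If $Q_0$ is a single vertex, split it into two adjacent copies. Let $D$ be the set of vertices of $I_L\setminus T_L$ in the interior, and let $t$ be the number of vertices of $T_L$ in the interior. Every neighbor of $D$ in $H$ lies on $Q_0-o$ or is one of these $t$ vertices.

The $t$ vertices are adjacent to $o$. By adding edges close to $o$, we can reroute $Q_0$ through all of them, obtaining a path $Q$ with $|Q|\le2\alpha+t$. In the same way, contract $k$ with the vertices of $L$ in the disc and reroute the rest of the boundary around the resulting vertex. This gives a path $P$ with the same ends as $Q$, whose internal vertices are exactly the vertices of $D$ adjacent to $L$. If a new edge is parallel to an old one, keep only the new one. The private neighbors of the vertices of $L^*$ inside the sector are distinct and lie on $P$.

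We claim that $|P|\le81|Q|$. Otherwise apply Lemma~\ref{lem:disc} to the plane graph formed by $P$, $Q$, $D$ and the edges of $H$ with an end in $D$, with $[5]\setminus\{c_L,5\}$ in the role of $\{1,2,3\}$. No vertex of $D$ is adjacent to $x_L$ or to another rim, so the actual lists contain those of the lemma. The first outcome gives a subset of $D$ that is removable in $H$. This is impossible, because $D\cap X=\emptyset$. In the second outcome, each of the four vertices has degree at most $3$ in $H$ and is not removable. So it has degree exactly $3$ in $H$ and is tight. Their common neighbor is outside $P$ and hence has no neighbor in a rim. Thus $H$ admits a shortening, again a contradiction.

Summing over the sectors gives $|L^*|\le\sigma+81(2\alpha\sigma+|T_L|)$, which implies (\ref{eq:three}).

\smallskip
By (\ref{eq:one}), (\ref{eq:two}), (\ref{eq:three}) and the choice of $\alpha$ and $\beta$,
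\[
|H|\le c_1(1+660\alpha)|X|+\frac{660c_1\alpha}{\beta-1}|H|+\frac{81c_1}{\alpha-2}|H|=c_1(1+660\alpha)|X|+\frac{|H|}2 .
\]
So we may take $c_2=2c_1(1+660\alpha)$.
\end{proof}

Put $\gamma=1/(2c_2)$, and let $s$ be given by Theorem~\ref{thm:sep}. A set in a residual graph is \emph{small} if it is connected and has at most $s$ vertices, each of degree at most $s$.

\begin{corollary}\label{cor:many}
In a residual graph $H$ that admits no shortening, at least $\gamma|H|$ vertices belong to small removable sets.
\end{corollary}

\begin{proof}
Let $Y$ be the set of these vertices, and take $X$ from Theorem~\ref{thm:sep}. A removable set that avoids $X$ has small removable components, so it is contained in $Y$. Lemma~\ref{lem:main} gives $|H|\le c_2(\gamma|H|+|Y|)$.
\end{proof}

\subsection{The algorithm}

Put $R=\lceil17m/\eps\rceil$. If $R>n$, every vertex collects the whole graph in $O(1/\eps)$ rounds, and all vertices compute the same $4$-coloring. Otherwise let $\lambda=1+\lceil\gamma^{-1}\ln n\rceil$ and run Algorithm~\ref{alg:color}.

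\medskip
\begin{algorithm}[H]\small
\caption{compute the $5$-coloring}\label{alg:color}
Run Algorithm~\ref{alg:layout}, and color each cluster and its rims by Lemma~\ref{lem:cluster}.\\
\For{\upshape $i\gets1$ \textbf{to} $\lambda$}{
Perform shortenings in $H_{i-1}$ until none is possible. Call the result $H'_i$.\label{line:short}\\
Let $Y_i$ be the union of the small removable sets of $H'_i$. Each $v\in Y_i$ records one such set $D_v\ni v$.\\
$H_i\gets H'_i-Y_i$.}
For all $i$ in parallel, label $Y_i$ with a constant number of labels so that distinct vertices within distance $2s$ in $H'_i[Y_i]$ get different labels.\label{line:label}\\
\For{\upshape $i\gets\lambda$ \textbf{downto} $1$}{
\For{\upshape each label in turn}{
Every $v\in Y_i$ with this label colors all of $D_v$ afresh from the lists, consistently with the colored neighbors of $D_v$ in $H'_i$.\label{line:color}}
Undo the shortenings that led from $H_{i-1}$ to $H'_i$, coloring the restored vertices.}
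\end{algorithm}
\medskip

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:color} always outputs a proper $5$-coloring of $G$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:many}, $|H_i|\le(1-\gamma)|H_{i-1}|$, so $H_\lambda$ is empty. Suppose that $H_i$ has been properly colored from its lists. Sets handled at the same time in line~\ref{line:color} are disjoint and nonadjacent, by the choice of the labels. Each can be colored because it is removable; for this purpose its uncolored neighbors are given arbitrary temporary colors. The partial coloring of $H'_i$ thus stays proper, even when some vertices are recolored, and after the last label it is complete. Undoing the shortenings colors $H_{i-1}$. By induction $H_0$ is properly colored from its lists, which completes the coloring of $G$.
\end{proof}

\begin{lemma}\label{lem:time}
Algorithm~\ref{alg:color} always takes $O(R+\Delta+\log n)$ rounds.
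\end{lemma}

\begin{proof}
For the first line this follows from Lemma~\ref{lem:layout}, since the center of a cluster sees the cluster and the balls of radius $\alpha$ around its anchors. By Observation~\ref{obs:edges}, a round in a residual graph can be simulated by two rounds in $G$.

A vertex deleted by a shortening at $q$ has $q$ as its only neighbor that is not tight. It therefore takes no part in a shortening at another vertex, and such a shortening does not change its edges. So in line~\ref{line:short} every $q$ can perform all of its shortenings at once, independently of the others, and later undo them at once. Thus every iteration of the two main loops takes $O(1)$ rounds. Line~\ref{line:label} is a coloring problem in graphs of bounded degree and takes $O(\log^*n)$ rounds \cite{GPS,Linial}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The coloring is proper by Lemma~\ref{lem:correct}. No vertex of a cluster has color $5$, so by Lemma~\ref{lem:prob} each vertex has color $5$ with probability at most $16m/R<\eps$. We have $R+\Delta=O(\eps^{-1}\log(2\eps n))$, and $\log n=\log(\eps n)+\log(1/\eps)$ obeys the same bound. Lemma~\ref{lem:time} gives the running time.
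\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:det}]
For the first part, a \emph{seed} assigns a rank and a shift to every possible identifier. For a given $n$ there are finitely many labeled input graphs, and a seed matters only through the outcomes of finitely many comparisons. The probability bound above is strictly less than $\eps$. By the law of large numbers, some finite sequence of seeds gives every vertex of every input color $5$ in at most an $\eps$ fraction of the runs. All vertices find the same such sequence by exhaustive search, and execute the runs in parallel.

For the second part we use conditional expectations, as in \cite{GHK}. Let $T$ be the running time in Theorem~\ref{thm:main}. By \cite{RG}, in $T\log^{O(1)}n$ rounds one can deterministically partition $V(G)$ into parts of diameter $T\log^{O(1)}n$ in $G$, grouped into $O(\log n)$ classes, so that parts of the same class are at distance more than $2T$. Process the classes in turn. Each part fixes the random choices of its vertices so that the conditional expected weight of color $5$ within distance $T$ of it does not increase. Parts of the same class influence disjoint sets of outputs, so the total conditional expectation never increases.
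\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both bounds run the algorithm on a nonplanar graph $G^*$ with at most $n$ vertices. Suppose that the algorithm takes $T$ rounds, that $G^*$ is connected, and that every ball of radius $T+2$ in $G^*$ induces a planar graph. Attaching a path to an outermost vertex extends such a ball to a connected planar graph on exactly $n$ vertices. This does not change what the center of the ball and its neighbors see. Hence the guarantees of the algorithm for a single vertex or a single edge also hold in $G^*$.

\subsection{Lower bound for the probability of the fifth color}

By the probabilistic construction of Erd\H{o}s \cite{Erdos}, there are constants $b\ge1$ and $N_0$ such that for every $N\ge N_0$ there is a connected graph $\Gamma_N$ with $N$ vertices, at most $bN$ edges and girth $g=\Omega(\log N)$, in which every independent set has fewer than $N/10$ vertices. We take $N_0$ large enough that $g\ge20$.

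For $\ell\ge1$, obtain $\Gamma_{N,\ell}$ by replacing each edge $uv$ of $\Gamma_N$ by the following \emph{chain}. Take vertices $u=z_0,z_1,\dots,z_\ell$. For each $i\in[\ell]$ add a triangle whose vertices are all adjacent to $z_{i-1}$ and $z_i$. Finally, add the edge $z_\ell v$. In a proper $4$-coloring of a chain all $z_i$ have the same color, so $u$ and $v$ differ. The graph $\Gamma_{N,\ell}$ has at most $15b\ell N$ vertices and edges in total.

\begin{observation}\label{obs:ball}
Every ball of radius at most $\ell g/2$ in $\Gamma_{N,\ell}$ is planar.
\end{observation}

Indeed, the ends of a chain are at distance $2\ell+1$, so the ball lies in the chains of a forest of $\Gamma_N$. Each block of their union is a single edge or $K_5$ minus an edge.

A \emph{defect} of a $5$-coloring is a vertex of color $5$ or a monochromatic edge.

\begin{lemma}\label{lem:defects}
Every $5$-coloring of $\Gamma_{N,\ell}$ has more than $N/2$ defects.
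\end{lemma}

\begin{proof}
For each defect delete one vertex of $\Gamma_N$: the defect itself if it is such a vertex, and otherwise an end of its chain. The remaining vertices are properly $4$-colored in $\Gamma_N$, so there are fewer than $4N/10$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We may assume that $n$ is large. First let $N_0/n\le\eps\le1/(30b)$. Put $\ell=\lfloor1/(30b\eps)\rfloor$ and $N=\lfloor n/(15b\ell)\rfloor\ge\eps n$. Suppose that $T+2\le\ell g/2$. By Observation~\ref{obs:ball}, each vertex and each edge of $\Gamma_{N,\ell}$ is a defect with probability at most $\eps$. The expected number of defects is then at most $15b\ell N\eps\le N/2$, contrary to Lemma~\ref{lem:defects}. Hence $T=\Omega(\ell g)=\Omega(\eps^{-1}\log(2\eps n))$.

If $\eps<N_0/n$, the bound for $N_0/n$ gives $T=\Omega(n)$, as required.

If $\eps>1/(30b)$, we need $T=\Omega(\log n)$. Suppose that the balls of radius $T+2$ in $\Gamma_n$ are trees. Then the expected number of monochromatic edges of $\Gamma_n$ is at most $b$. But five independent sets cover fewer than $n/2$ vertices, so every $5$-coloring of $\Gamma_n$ has more than $n/2$ monochromatic edges.
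\end{proof}

\subsection{Lower bound for the size of the fifth color class}\label{sec:count}

\begin{lemma}
Let $n$ be large and $1\le T\le n/50$. If a $T$-round algorithm properly $5$-colors every planar graph on $n$ vertices with probability at least $1-1/n$, then on some input the expected number of vertices of color $5$ is $\Omega(n/T)$.
\end{lemma}

\begin{proof}
Let $G$ be the third power of the path on $n$ vertices, which is planar. Let $G^*$ be the third power of the cycle on $N=6T+21\le n/6$ vertices. Give both graphs uniformly random distinct identifiers. The vertices of $G^*$, and the vertices of $G$ at least $N$ positions from both ends of the path, all have the same distribution of views. So they have the same probability $p$ of receiving color $5$. For the same reason, each of the $3N$ edges of $G^*$ is monochromatic with probability at most $1/n$.

A proper $4$-coloring of $G^*$ would repeat with period $4$, which is impossible because $N$ is odd. Thus there is always a defect, and $Np+3N/n\ge1$. It follows that $p\ge1/(2N)$. The expected number of vertices of color $5$ in $G$ is therefore at least $(n-2N)/(2N)$, and some fixed choice of identifiers attains this.
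\end{proof}

\end{document}
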